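\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cone}{\operatorname{cone}}

\begin{document}
\title[Crepant resolutions from dimer quivers]{Crepant resolutions from dimer quivers on surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cycle algebra of a dimer quiver on a genus $g$ surface defines a Gorenstein toric singularity of dimension $2g+1$.
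We prove that this singularity always has a smooth projective crepant resolution, obtained as a small resolution of a moduli space of stable modules over the ghor algebra.
This extends the torus theorem of Ishii and Ueda to every genus, and to pinched surfaces.
We then show that the intersection form of the surface constrains the singularity along each of its strata.
Consequently, no isolated quotient singularity occurs in genus $g \geq 2$, and a ghor algebra can be a noncommutative crepant resolution only if the singular locus has dimension at most $g$.
\end{abstract}

\section{Introduction}

Three theorems tie dimer quivers on a torus to toric Calabi-Yau threefolds.
Moduli spaces of stable modules over a nondegenerate dimer algebra are crepant resolutions \cite{IU1}.
A cancellative dimer algebra is a noncommutative crepant resolution \cite{Br}.
Finally, every three dimensional affine Gorenstein toric singularity arises from such an algebra \cite{G,IU2}.

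To carry this picture to higher genus, Baur and Beil replaced the dimer algebra by its quotient, the `ghor algebra' $A$ \cite{BB1,BB2,BB3}.
The center $R$ of $A$ is usually nonnoetherian, and its geometry is described by a finitely generated overring $S$, the `cycle algebra'.
For geodesic ghor algebras on a genus $g$ surface, they showed that $S$ has Krull dimension $2g+1$, and that $A$ is an endomorphism ring over the noetherian locus of $R$.

Here we ask which of the three theorems survive for $S$.
We find that the first holds in every genus after one further small resolution, whereas the intersection form of the surface obstructs the other two.

Let $\Sigma$ be a closed connected oriented surface, possibly with finitely many points identified, and set $N := \operatorname{rank} H_1(\Sigma)$.
Let $Q$ be a dimer quiver on $\Sigma$ in which each arrow lies in a perfect matching.
We do not assume that $Q$ is geodesic or cancellative.
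We first identify the cycle algebra.

\begin{TheoremA} (Theorem \ref{toric}.)
The cycle algebra $S$ is the normal Gorenstein toric ring of the Newton polytope $\Delta$ of $Q$.
It has Krull dimension $N+1$.
\end{TheoremA}

In dimension three, every Gorenstein toric singularity has a crepant resolution.
This fails in every higher dimension, as $\mathbb{C}^4/\{\pm 1\}$ and its products with affine spaces show.
Our main result is that it never fails for a cycle algebra.

\begin{TheoremB} (Theorem \ref{resolution}.)
Let $\theta$ be a generic stability parameter, and let $Y_{\theta}$ be the coherent component of the moduli space of $\theta$-stable $A$-modules of dimension vector $(1, \ldots, 1)$.
There are projective crepant birational morphisms
$$X \longrightarrow Y_{\theta} \longrightarrow \Spec S$$
of normal toric varieties, such that $X$ is smooth and $X \to Y_{\theta}$ is an isomorphism in codimension one.
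The toric prime divisors of $X$ correspond bijectively to the $\theta$-stable perfect matchings of $Q$.
\end{TheoremB}

On a torus, $Y_{\theta}$ is already smooth \cite{IU1}.
In genus two it can be singular for every $\theta$ (Example \ref{K33}), so the passage to $X$ is necessary.

In Section \ref{intersection} we bring in the topology of $\Sigma$.

\begin{TheoremC} (Theorems \ref{faces}, \ref{no quotient}, \ref{gldim}.)
Suppose $\Sigma$ is smooth of genus $g$.
\begin{enumerate}
\item For each nonempty face of $\Delta$, the intersection form on the sublattice of $H_1(\Sigma)$ normal to the face is unimodular modulo its radical.
\item If $g \geq 2$, and $S$ is $\mathbb{Q}$-factorial and smooth away from one point, then $S$ is a polynomial ring.
In particular, $\Spec S$ is never an isolated quotient singularity.
\item If $R = S$ and $A$ has finite global dimension, then the singular locus of $\Spec S$ has dimension at most $g$.
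\end{enumerate}
\end{TheoremC}

For instance, $\mathbb{C}^5/\mu_5$, with $\mu_5$ acting by scalars, has both a crepant resolution and a noncommutative crepant resolution, yet comes from no dimer quiver on a genus two surface.

We do not prove that $S$ always has a noncommutative crepant resolution.
That statement is a case of Van den Bergh's conjecture for Gorenstein toric rings; see \cite{HN} for a recent account.

Toric Calabi-Yau varieties attached to higher genus dimers were studied in physics in \cite{F,CHS}, and the lattice description in Section \ref{bridge} follows the torus case \cite{Br,IU1}.
Theorem B combines two known ideas.
One is to trivialize a stable module along a spanning tree, as in the study of coherent components \cite{CMT}.
The other is that bipartite matching polytopes are compressed \cite{St,HPPS}.
The polytope $\Delta$ is only a projection of a matching polytope, and projections do not preserve unimodular triangulations in general.
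The point is that stability cuts $\Delta$ into pieces that lift isomorphically, as lattice polytopes, to faces of the matching polytope.
Theorem C is related in spirit to Massart's work on faces of stable norms \cite{M}, and to Sane's genus two examples of polytopes that do not come from intersection norms \cite{Sa}.

\section{Preliminary definitions} \label{definitions}

\begin{Notation}
The field $k$ is algebraically closed.
A quiver $Q$ has vertices $Q_0$, arrows $Q_1$, and tail and head maps $\operatorname{t}, \operatorname{h}$.
We write $e_i$ for the idempotent at $i \in Q_0$, and compose paths from right to left.
The dual of a lattice $L$ is $L^{\vee}$, and the dual of a cone $C$ is $C^{\vee}$.
Homology has integer coefficients.
A lattice simplex is \textit{unimodular} if its normalized volume is one.
We use the standard dictionary between fans and toric varieties \cite{CLS}.
\end{Notation}

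The surface $\Sigma$ is obtained from a closed connected oriented surface by identifying finitely many points, possibly none.
This includes the smooth and pinched surfaces of \cite{BB1}.
The group $H_1(\Sigma)$ is free, of rank $N$.

\begin{Definition}
A \textit{dimer quiver} on $\Sigma$ is a finite quiver $Q$ embedded in $\Sigma$, with the pinched points among its vertices, whose complement is a union of open discs, each bounded by an oriented cycle.
The discs are the \textit{faces} of $Q$, and their boundaries are the \textit{unit cycles}.
A \textit{perfect matching} is a set of arrows that meets every unit cycle exactly once.
We write $\mathcal{P}$ for the set of perfect matchings.
\textit{We always assume that every arrow belongs to a perfect matching.}
\end{Definition}

Call a face \textit{positive} if its unit cycle runs counterclockwise, and \textit{negative} otherwise.
Each arrow lies on one positive face and one negative face.
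The faces and arrows are thus the vertices and edges of a connected bipartite graph, whose perfect matchings are those of $Q$.
Furthermore, $Q$ is strongly connected, since it is connected and each arrow lies on a cycle.

\begin{Definition} \cite{BB1}
Label each arrow $a$ by the monomial
$$\bar{\eta}(a) := \prod_{x \in \mathcal{P}: \, x \ni a} x \ \in k[\mathcal{P}],$$
and each path by the product of the labels of its arrows.
The \textit{ghor algebra} $A$ is the quotient of $kQ$ that identifies paths with the same tail, head, and label.
Set
$$R := \bigcap_{i \in Q_0} \bar{\eta}(e_iAe_i) \ \ \ \ \text{ and } \ \ \ \ S := k\Big[ \bigcup_{i \in Q_0} \bar{\eta}(e_iAe_i) \Big].$$
The ring $S$ is the \textit{cycle algebra} of $A$.
\end{Definition}

A central element of $A$ is a sum of elements $z_i \in e_iAe_i$, and commuting with the arrows means that all the $z_i$ have the same label.
Thus $R$ is the center of $A$.

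\begin{Remark}
In \cite{BB1}, the rings $R$ and $S$ are defined using only the simple matchings.
It is shown there that, for geodesic ghor algebras, the two labelings identify the same paths.
\end{Remark}

\section{From perfect matchings to toric geometry} \label{bridge}

For a face $f$, let $\sigma_f \in \Z^{Q_1}$ be the sum of the arrows in its unit cycle.
Set
$$\Lambda := \Z^{Q_1}/\langle \sigma_f - \sigma_{f'} \ | \ f, f' \text{ faces} \rangle,$$
and let $\sigma \in \Lambda$ be the common class of the $\sigma_f$.
Denote by $\Lambda_+ \subset \Lambda$ the monoid generated by the arrows.
The boundary map $\partial a = \operatorname{h}(a) - \operatorname{t}(a)$ descends to $\partial: \Lambda \to \Z^{Q_0}$, and we set
$$M := \ker \partial \subseteq \Lambda.$$

We view a perfect matching $x$ as the homomorphism $\Lambda \to \Z$ that sends an arrow to $1$ if it lies in $x$, and to $0$ otherwise.
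In particular, $x(\sigma) = 1$.
Consider the cone and polytope
$$C := \{ u \in \Lambda^{\vee}_{\R} \ | \ u(a) \geq 0 \text{ for all } a \in Q_1 \}, \ \ \ \ \Pi := \{ u \in C \ | \ u(\sigma) = 1 \}.$$

\begin{Lemma} \label{lattice} \
\begin{itemize}
\item[(i)] The group $\Lambda$ is free, and there is an exact sequence
$$0 \to \Z\sigma \to M \to H_1(\Sigma) \to 0.$$
\item[(ii)] The vertices of $\Pi$ are the perfect matchings, $C = \cone(\Pi)$, and $C$ spans $\Lambda_{\R}^{\vee}$.
\item[(iii)] Two paths have the same label if and only if they have the same class in $\Lambda$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The quotient $\Lambda/\Z\sigma$ is the group of cellular $1$-chains of $\Sigma$ modulo boundaries.
Hence $M/\Z\sigma = H_1(\Sigma)$ is free, and so is $\Lambda/M \subseteq \Z^{Q_0}$.
The element $\sigma$ has infinite order since $x(\sigma) = 1$ for any $x \in \mathcal{P}$.

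(ii) The polytope $\Pi$ consists of the nonnegative edge weightings of a bipartite graph with total weight $1$ at each vertex.
Its vertices are the perfect matchings, by the Birkhoff-von Neumann theorem \cite{LP}.
If $u \in C$ satisfies $u(\sigma) = 0$, then $u = 0$, whence $C = \cone(\Pi)$.
Finally, $\sum_{x \in \mathcal{P}} x$ is positive on every arrow, and is therefore an interior point of $C$.

(iii) The label of a path $p$ is $\prod_x x^{x(p)}$, and the perfect matchings span $\Lambda^{\vee}_{\R}$ by (ii).
\end{proof}

We therefore identify $\Lambda$ with a group of Laurent monomials in the perfect matchings.

\begin{Lemma} \label{saturated}
We have $\Lambda_+ = \Lambda \cap C^{\vee}$.
\end{Lemma}

\begin{proof}
The inclusion $\subseteq$ is clear.
Let $\lambda \in \Lambda \cap C^{\vee}$, with representative $\ell \in \Z^{Q_1}$.
By cone duality, $\lambda$ is a nonnegative real combination of arrows.
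Thus there are real numbers $c_f$ such that $\sum_f c_f = 0$ and $\ell + \sum_f c_f \sigma_f$ has nonnegative entries.
The latter means that
\begin{equation} \label{ineq}
c_f + c_{f'} \geq -\ell_a
\end{equation}
for each arrow $a$, with positive face $f$ and negative face $f'$.

For $t \in [0,1)$, define the integers
$$c_f(t) := \begin{cases} \lfloor c_f + t \rfloor & \text{if $f$ is positive,}\\ -\lfloor -c_f + t \rfloor & \text{if $f$ is negative.} \end{cases}$$
By (\ref{ineq}) we have $c_f + t \geq (-c_{f'} + t) - \ell_a$.
Taking floors shows that the $c_f(t)$ also satisfy (\ref{ineq}).

Moreover, $\int_0^1 c_f(t) \, dt = c_f$.
There is thus a $t$ for which $\sum_f c_f(t) = -n$ with $n \geq 0$.
For this $t$, the chain $\ell + \sum_f c_f(t) \sigma_f$ has nonnegative integer entries and class $\lambda - n\sigma$.
Therefore $\lambda \in \Lambda_+$.
\end{proof}

\begin{Definition}
Let $\rho: \Lambda_{\R}^{\vee} \to M_{\R}^{\vee}$ be the restriction map.
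The \textit{Newton polytope} of $Q$ is $\Delta := \rho(\Pi)$.
\end{Definition}

By Lemma \ref{lattice}, $\Delta$ is an $N$-dimensional lattice polytope in the hyperplane $\{ v \, | \, v(\sigma) = 1\}$, which is a translate of $H^1(\Sigma, \R)$.

\begin{Theorem} \label{toric}
The cycle algebra satisfies
$$S = k[\Lambda_+ \cap M] = k[M \cap \cone(\Delta)^{\vee}].$$
Consequently, $S$ is a normal Gorenstein toric ring of Krull dimension $N+1$.
\end{Theorem}

\begin{proof}
The class of a cycle lies in $\Lambda_+ \cap M$.
Conversely, an element of $\Lambda_+ \cap M$ is represented by a nonnegative integer chain with zero boundary, and such a chain is a sum of oriented cycles.
This proves the first equality.
The second follows from Lemma \ref{saturated}, since $\rho(C) = \cone(\Delta)$.

Thus $S$ is a normal toric ring, hence Cohen-Macaulay, of dimension $\operatorname{rank} M = N+1$.
The primitive generators of the rays of $\cone(\Delta)$ are the vertices of $\Delta$, and each takes the value $1$ on $\sigma$.
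Therefore $S$ is Gorenstein.
\end{proof}

\section{Moduli of ghor modules and crepant resolutions}

\subsection{The coherent component}

We regard an $A$-module of dimension vector $(1, \ldots, 1)$ as an assignment of a scalar to each arrow.
By Lemma \ref{lattice}.iii, each point of $\Spec k[\Lambda_+]$ is such a module.

Conversely, in any such module all unit cycles act by the same scalar, since unit cycles through a common vertex are equal in $A$.
The modules on which no arrow vanishes therefore form the torus $\operatorname{Hom}(\Lambda, k^*)$, and their closure is $\Spec k[\Lambda_+]$.

\begin{Definition}
Let $\theta \in \Z^{Q_0}$ have entries that sum to zero.
It is \textit{generic} if $\theta(I) := \sum_{i \in I} \theta_i$ is nonzero for each nonempty proper subset $I \subset Q_0$.
Grade $k[\Lambda_+]$ by $\partial$, and set
$$Y_{\theta} := \operatorname{Proj} \bigoplus_{n \geq 0} k[\Lambda_+]_{n\theta}.$$
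\end{Definition}

Fix a generic $\theta$.
King's fine moduli space of $\theta$-stable modules is the GIT quotient of the representation scheme of $A$ \cite{K}.
Thus $Y_{\theta}$ is the closure, in that moduli space, of the modules on which no arrow vanishes.
Following \cite{CMT}, we call it the \textit{coherent component}.
It is projective over $\Spec S$, since $k[\Lambda_+]_0 = S$ by Theorem \ref{toric}.

\begin{Definition}
A \textit{$\theta$-tree} is a set of arrows $T$ that forms a spanning tree of the underlying graph of $Q$, such that
$$\theta = \sum_{a \in T} c_a \, \partial a \ \ \ \ \text{ with all } c_a > 0.$$
The $c_a$ are integers, since $c_a = \theta(I)$ for the component $I$ of $T \setminus \{a\}$ containing $\operatorname{h}(a)$.
Set
$$\lambda_T := \sum_{a \in T} c_a a \in \Lambda_+ \ \ \ \ \text{ and } \ \ \ \ \Pi_T := \{ u \in \Pi \ | \ u(a) = 0 \text{ for all } a \in T \}.$$
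A perfect matching is \textit{$\theta$-stable} if it is disjoint from some $\theta$-tree.
\end{Definition}

Each $\Pi_T$ is a face of $\Pi$, possibly empty, whose vertices are the perfect matchings disjoint from $T$.

\begin{Proposition} \label{charts} \
\begin{itemize}
\item[(i)] For each $\theta$-tree $T$, the map $\rho$ restricts to an isomorphism of lattices
$$\{ u \in \Lambda^{\vee} \ | \ u(a) = 0 \text{ for all } a \in T \} \longrightarrow M^{\vee}.$$
\item[(ii)] The polytopes $\rho(\Pi_T)$ and their faces form a regular subdivision of $\Delta$, and $Y_{\theta}$ is the toric variety of the fan over this subdivision.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) The elements $\partial a$, $a \in T$, form a basis of the image of $\partial$.
Hence $\Lambda = M \oplus \Z T$, and the claim follows.

(ii) We first claim that the open sets $D_+(\lambda_T)$ cover $Y_{\theta}$.

Each point of $Y_{\theta}$ lies in $D_+(\lambda)$ for some $\lambda \in \Lambda_+$ of degree $n\theta$, $n \geq 1$.
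Represent $\lambda$ by a nonnegative chain $\ell$.
By Carath\'eodory's theorem, $\theta$ is a positive combination of linearly independent vectors $\partial a$, with $a$ in a subset $T$ of the support of $\ell$.
By independence, $T$ is a forest.
Each component $I$ of the graph with vertices $Q_0$ and edges $T$ satisfies $\theta(I) = 0$.
Since $\theta$ is generic, there is only one component, and so $T$ is a $\theta$-tree.
Furthermore, $\lambda_T$ divides a power of $\lambda$ in $k[\Lambda_+]$.
Thus $D_+(\lambda) \subseteq D_+(\lambda_T)$, proving the claim.

We next compute these charts.
Since all $c_a$ are positive, the face of $C$ on which $\lambda_T$ vanishes is $\cone(\Pi_T)$.
Lemma \ref{saturated} then gives
$$\Lambda_+ + \Z\lambda_T = \Lambda \cap \cone(\Pi_T)^{\vee}.$$
The coordinate ring of $D_+(\lambda_T)$ is the degree zero part of the corresponding monoid algebra, namely
$$k\big[ M \cap \cone(\rho(\Pi_T))^{\vee} \big].$$

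Therefore $Y_{\theta}$ is a normal toric variety with character lattice $M$, whose fan consists of the cones over the $\rho(\Pi_T)$ and their faces.
Since $Y_{\theta} \to \Spec S$ is projective, this fan has support $\cone(\Delta)$, and the induced subdivision of $\Delta$ is regular.
\end{proof}

\subsection{The resolution}

We call the polytopes of the subdivision in Proposition \ref{charts} \textit{cells}.
For a cell $P$, denote by $M_P^{\vee}$ the intersection of $M^{\vee}$ with the linear span of $P$.

\begin{Lemma} \label{height}
Let $P$ be a cell of positive dimension, $P'$ a facet of $P$, and $v$ a vertex of $P$ outside $P'$.
Then
$$M_P^{\vee} = M_{P'}^{\vee} \oplus \Z v.$$
\end{Lemma}

\begin{proof}
Choose a $\theta$-tree $T$ such that $P$ is a face of $\rho(\Pi_T)$.
By Proposition \ref{charts}.i, we may identify $M^{\vee}$ with a sublattice of $\Lambda^{\vee}$ in such a way that $P$ becomes a face of $\Pi$ and $v$ a perfect matching.

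The polytope $\Pi$ is cut out of its affine hull by the inequalities $u(a) \geq 0$.
Hence there is an arrow $a$ such that $P' = \{ u \in P \, | \, u(a) = 0 \}$.
Since $v \not \in P'$, we have $v(a) = 1$.
The homomorphism $M_P^{\vee} \to \Z$, $u \mapsto u(a)$, thus has kernel $M_{P'}^{\vee}$ and sends $v$ to $1$.
\end{proof}

Fix a total order on the vertices of the subdivision.
Its \textit{pulling triangulation} is defined on each cell $P$ by induction on dimension.
If $v$ is the first vertex of $P$, then the maximal simplices in $P$ are the joins of $v$ with the maximal simplices in the facets of $P$ that do not contain $v$.
These triangulations agree on common faces, and the pulling triangulation of a regular subdivision is regular \cite[Section 2]{HPPS}.

\begin{Theorem} \label{resolution}
Let $X$ be the toric variety of the fan over a pulling triangulation of the subdivision in Proposition \ref{charts}.
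The following holds.
\begin{enumerate}
\item $X$ is smooth.
\item The morphisms $X \to Y_{\theta} \to \Spec S$ are projective, birational, and crepant, and the first is an isomorphism in codimension one.
\item The map $\rho$ is a bijection from the $\theta$-stable perfect matchings to the lattice points of $\Delta$, and these index the toric prime divisors of $X$.
\end{enumerate}
In particular, $\Delta$ has a regular unimodular triangulation.
\end{Theorem}

\begin{proof}
(1) We claim that the vertices of each maximal simplex in a cell $P$ form a basis of $M_P^{\vee}$.
If $P$ is a point $v$, this holds since $v(\sigma) = 1$.
Otherwise the simplex is the join of a vertex $v$ with a maximal simplex in a facet $P' \not \ni v$, and the claim follows from Lemma \ref{height} by induction.
Therefore every cone in the fan of $X$ is smooth.

(2) Both morphisms are induced by regular subdivisions, and so are projective and birational.
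In all three fans, each primitive ray generator takes the value $1$ on $\sigma$.
On each of the three varieties, the canonical divisor $-\sum D$, summed over the toric prime divisors, is therefore the divisor of the function $\sigma^{-1}$.
Hence the morphisms are crepant.
Pulling introduces no new vertices, so $X \to Y_{\theta}$ contracts no divisor.

(3) Since the triangulation is unimodular, its vertices are all the lattice points of $\Delta$.
By construction they are also the points $\rho(x)$ with $x$ a $\theta$-stable perfect matching.

It remains to prove injectivity.
Let $x, x'$ be perfect matchings disjoint from the $\theta$-trees $T, T'$ respectively, with $\rho(x) = \rho(x')$.
Since $\lambda_T - \lambda_{T'}$ lies in $M$,
$$-x(\lambda_{T'}) = x(\lambda_T - \lambda_{T'}) = x'(\lambda_T - \lambda_{T'}) = x'(\lambda_T).$$
The left side is at most zero and the right side is at least zero, so both vanish.
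Thus $x'$ is also disjoint from $T$.
Therefore $x = x'$, by Proposition \ref{charts}.i.
\end{proof}

Generic parameters always exist: take $\theta_i = 1$ at all vertices but one.
Hence every cycle algebra has a projective crepant resolution.

\begin{Example} \label{K33}
Take nine arrows $a_{ij}$, with $i,j \in \Z/3$, and set $(\varepsilon_0, \varepsilon_1, \varepsilon_2) = (1,1,-1)$.
Glue three positive triangles, in which $a_{ij}$ is followed by $a_{i,j+1}$, to three negative triangles, in which $a_{ij}$ is followed by $a_{i+\varepsilon_j,j}$.

The vertices of the resulting quiver are the orbits of the permutation
$$(i,j) \mapsto (i - \varepsilon_{j+1}, j+1).$$
Its cube is $(i,j) \mapsto (i-1,j)$, so there is a single orbit.
The surface has Euler characteristic $1 - 9 + 6 = -2$, and thus genus two.

There are six perfect matchings,
$$x_s = \{ a_{i,s+i} \ | \ i \in \Z/3 \} \ \ \ \ \text{ and } \ \ \ \ y_t = \{ a_{i,t-i} \ | \ i \in \Z/3 \}, \ \ \ \ s,t \in \Z/3,$$
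and the labels of the arrows are the nine products $x_sy_t$.
Therefore
$$A \cong S = k[x_sy_t \ | \ s,t \in \Z/3].$$
Since $Q$ has one vertex, the only parameter is $\theta = 0$, and $Y_{\theta} = \Spec S$ is the singular cone over $\mathbb{P}^2 \times \mathbb{P}^2$.
The resolution $X$ is the total space of $\mathcal{O}(-1)^{\oplus 3}$ over $\mathbb{P}^2$.
\end{Example}

\section{The intersection form and central geometry} \label{intersection}

In this section $\Sigma$ is smooth of genus $g$, and $\omega$ is the intersection form on $H_1(\Sigma)$.
We also write $\omega$ for its pullback to $M$.

\subsection{Faces of the Newton polytope}

Let $F$ be a nonempty face of $\Delta$.
Set
\begin{align*}
M_F & := \{ m \in M \ | \ v(m) = 0 \text{ for all } v \in F \},\\
L_F & := \{ h \in H_1(\Sigma) \ | \ (v-v')(h) = 0 \text{ for all } v,v' \in F \}.
\end{align*}
Any lift of $h \in L_F$ to $M$ takes a constant integer value on $F$, and adding $\sigma$ raises that value by one.
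The projection $M \to H_1(\Sigma)$ thus induces an isomorphism $M_F \cong L_F$.

The monoid $\Lambda_+ \cap M_F$ consists of the lattice points in the face of $\cone(\Delta)^{\vee}$ dual to $F$, and so generates the group $M_F$.
Its elements are the monomials of $S$ that do not vanish on the torus orbit corresponding to $F$.
This orbit has dimension $\operatorname{rank} M_F$.

\begin{Theorem} \label{faces}
The form induced by $\omega$ on $L_F$ modulo its radical is unimodular.
\end{Theorem}

\begin{proof}
Set $\tilde{F} := \Pi \cap \rho^{-1}(F)$.
Let $Q_F$ be the subgraph of $Q$ that contains all vertices, and those arrows on which every $u \in \tilde{F}$ vanishes.

(i) We first claim that $L_F$ is the image of $H_1(Q_F) \to H_1(\Sigma)$.

An integer $1$-cycle supported on $Q_F$ is annihilated by $\tilde{F}$, and so its class lies in $M_F$.
Conversely, let $m \in \Lambda_+ \cap M_F$, and represent $m$ by a nonnegative chain $\ell$.
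Each $u \in \tilde{F}$ is nonnegative on arrows and satisfies $u(\ell) = 0$.
Hence $\ell$ is a $1$-cycle supported on $Q_F$.
The claim follows since such elements $m$ generate $M_F$.

(ii) Let $\Sigma_F \subset \Sigma$ be a closed regular neighborhood of $Q_F$.
It is a compact oriented surface with boundary, possibly disconnected.
The radical of its intersection form is spanned by the boundary curves.
The quotient of $H_1(\Sigma_F)$ by the radical is the first homology of the closed surface obtained by capping off these curves, and is therefore unimodular.

By Claim (i), $H_1(\Sigma_F) \to L_F$ is a surjection that preserves the forms.
Its kernel lies in the radical, and so it induces an isometry of the quotients by the radicals.
\end{proof}

On a torus, $L_F$ is all of $H_1(\Sigma)$ or has rank at most one, and the theorem imposes no condition.
In higher genus, it gives a condition at every face of codimension two.

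\begin{Theorem} \label{no quotient}
Suppose $g \geq 2$.
If $S$ is $\mathbb{Q}$-factorial and smooth away from one point, then $S$ is a polynomial ring.
\end{Theorem}

\begin{proof}
The hypotheses say that $\Delta$ is a simplex whose proper faces are unimodular.
Let $v_0, \ldots, v_{2g}$ be its vertices.
They span a sublattice of $M^{\vee}$ whose index $n$ is the normalized volume of $\Delta$.
Assume to the contrary that $n > 1$.

(i) We first claim that $n \geq 2g+1$.

By Theorem \ref{resolution}, $\Delta$ contains a lattice point that is not a vertex.
This point is interior, since the proper faces are unimodular.
Joining it to the facets divides $\Delta$ into $2g+1$ lattice simplices, each of normalized volume at least one.

(ii) Let $m_i \in M$ be the primitive inner normal of the facet opposite $v_i$.
Since this facet is unimodular,
\begin{equation} \label{pairing}
v_j(m_i) = n \delta_{ij}.
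\end{equation}
We claim that $\omega(m_i,m_j) \in \{0, \pm n\}$ for $i \not = j$.

Let $F$ be the face spanned by the vertices other than $v_i$ and $v_j$.
Then $M_F$ has rank two and contains $m_i$ and $m_j$.
Since $F$ is unimodular, the restrictions of $v_i$ and $v_j$ span a sublattice of index $n$ in the dual of $M_F$.
By (\ref{pairing}), $m_i$ and $m_j$ then span a sublattice of index $n^2/n = n$ in $M_F$.
By Theorem \ref{faces}, $\omega$ takes the value $0$ or $\pm 1$ on a basis of $M_F$.
The claim follows.

(iii) The vectors $v_j - v_0$, $1 \leq j \leq 2g$, span a sublattice of index $n$ in $H^1(\Sigma)$.
By (\ref{pairing}), the classes of $m_1, \ldots, m_{2g}$ thus span a sublattice of index $n^{2g-1}$ in $H_1(\Sigma)$.
Since $\omega$ is unimodular,
$$\det \big( \omega(m_i,m_j) \big)_{1 \leq i,j \leq 2g} = n^{4g-2}.$$
By Claim (ii), this matrix equals $nE$, where $E$ has zero diagonal and entries in $\{0, \pm 1\}$.
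Hadamard's inequality therefore gives
$$n^{2g-2} = \det E \leq (2g-1)^g.$$
However, Claim (i) and the assumption $g \geq 2$ give
$$n^{2g-2} \geq (2g+1)^g > (2g-1)^g,$$
a contradiction.
\end{proof}

\subsection{Ghor algebras of finite global dimension}

A noncommutative crepant resolution of $S$ has center $S$ and finite global dimension.
For a ghor algebra, these two properties alone force the singular locus to be small.

\begin{Theorem} \label{gldim}
Suppose $R = S$ and $A$ has finite global dimension.
Then $L_F$ is isotropic for each face $F$ whose torus orbit is singular in $\Spec S$.
Consequently, the singular locus of $\Spec S$ has dimension at most $g$.
\end{Theorem}

\begin{proof}
Let $F$ be a face for which $L_F$ is not isotropic.
Then there are $m, m' \in \Lambda_+ \cap M_F$ with $\omega(m,m') \not = 0$.
Let $z \in S$ be the monomial corresponding to $m + m'$.
It does not vanish on the orbit of $F$, and so it suffices to show that $S[z^{-1}]$ is regular.

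Fix $i,j \in Q_0$.
Since $R = S$, there is a cycle $p$ at $i$ with class $m$, and a cycle $q$ at $j$ with class $m'$.
Their intersection number is nonzero, so they share a vertex.
Factor them at this vertex as $p = p_2p_1$ and $q = q_2q_1$.
The paths
$$r := q_2p_1 \in e_jAe_i \ \ \ \ \text{ and } \ \ \ \ s := p_2q_1 \in e_iAe_j$$
then satisfy $sr = ze_i$ and $rs = ze_j$.

The projective modules $A[z^{-1}]e_i$, $i \in Q_0$, are thus all isomorphic.
Hence $A[z^{-1}]$ is a matrix ring over
$$e_iA[z^{-1}]e_i \cong S[z^{-1}].$$
Central localization does not increase global dimension, and so $S[z^{-1}]$ is regular.

Finally, the orbit of $F$ has dimension $\operatorname{rank} L_F$, and an isotropic sublattice of $H_1(\Sigma)$ has rank at most $g$.
\end{proof}

\begin{Remark}
For $g = 1$, the bound in Theorem \ref{gldim} holds for every normal threefold.
For larger $g$, it forces $\Spec S$ to be smooth in codimension $g$.
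The commutative resolution of Theorem \ref{resolution} requires no such hypothesis.
\end{Remark}

\end{document}
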